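\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\poly}{poly}
\newcommand{\defeq}{\triangleq}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\thres}{\alpha_\circ}
\newcommand{\ac}{\alpha_{\mathrm c}}
\newcommand{\Rf}{R_{\mathrm f}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Asynchronous Communication with Feedback:\\
Exact Capacity and Sufficiency of a Noisy Return Link}
\author{Claude}
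\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter sends one message during $n$ consecutive channel uses, placed at random in a window of length $e^{\alpha n}$, and is idle otherwise. Rate is the message size divided by the mean time a sequential decoder takes to react. For this criterion, the bounds of Tchamkerten, Chandar, and Wornell do not meet in general.

This paper determines the capacity with feedback for every discrete memoryless channel. It is a one-dimensional integral of single-letter quantities, and it is achieved by an input distribution that changes along the codeword. The same argument gives the exact tradeoff among rate, false-alarm exponent, and miss exponent in the slotted model with feedback. The feedback need not be noiseless: any return link whose largest divergence reaches an explicit threshold achieves the same capacity. For all binary-input channels, a copy of the forward channel is such a link. Finally, on channels with positive transition probabilities, feedback strictly increases capacity whenever the feedback capacity is positive and below the synchronous capacity, apart from at most one value of $\alpha$.
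\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{sensor} that reports rarely leaves its receiver with two questions: whether anything is being sent, and what. Tchamkerten, Chandar, and Wornell \cite{TCW09} modeled this by letting a codeword of length $n$ start at a time uniformly distributed over $A=e^{\alpha n}$ possibilities. At all other times the receiver hears noise. The largest $\alpha$ that permits reliable communication, the synchronization threshold $\thres$, is known in closed form \cite{TCW09,CTW}.

If rate is measured against the codeword length, then capacity is also known \cite{CTT,Pol}, as is the second-order term \cite{Pol,LT}. The criterion originally proposed, however, measures rate against the receiver's mean reaction delay. This is a harder problem. A receiver that overlooks the codeword goes on listening for a time of order $A$, so the probability of overlooking it must be about $1/A$ at most. Capacity then depends on the large deviations of the channel. For this criterion, \cite{TCW13} gives upper and lower bounds which meet when $\thres=\infty$ but not in general, and shows that preamble-based schemes are suboptimal at high rates. A slotted form of the problem, the tradeoff among rate, false alarms, and misses, was posed in \cite{WCCW}. The exact performance of random codes for it was found in \cite{WM}.

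These works assume that there is no feedback. Feedback was set aside in \cite[Section II]{TCW09}, partly because errors on the return link could desynchronize the two ends again. Yet bursty links often have a return path, and it is usually about as noisy as the forward path. This paper finds the capacity when a return path is available. The results are as follows.

\begin{itemize}
\item \emph{Capacity with feedback, Theorem~\ref{main}.} We give an exact formula for every discrete memoryless channel. It holds for all $\alpha$ below the largest Chernoff information $\ac$ between an input letter and noise. Above $\ac$ the capacity is zero.

\item \emph{The slotted tradeoff, Theorem~\ref{slot}.} The same formula, with two exponents in place of one, solves the feedback version of the problem of \cite{WCCW}.

\item \emph{Noisy feedback, Theorem~\ref{noisy} and Corollary~\ref{reverse}.} A sufficiently good noisy return link loses nothing. For all binary-input channels, and for the examples of \cite{TCW13} treated below, a copy of the forward channel is sufficiently good.

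\item \emph{Feedback increases capacity, Theorem~\ref{strict}.} Feedback does not increase the capacity of a synchronous memoryless channel \cite{Sha}. Under asynchronism it does. For channels with positive transition probabilities and $\alpha<\ac$, the increase is strict unless the synchronous capacity is already achievable without feedback.

\item \emph{Suboptimality of handshakes, Theorem~\ref{hand}.} Acquiring the receiver first and sending data afterwards is strictly suboptimal at every $\alpha\in(0,\ac)$, except possibly when noise has the capacity-achieving output distribution or $\thres=\infty$.
\end{itemize}

We do not determine the capacity without feedback. For that problem, the contribution is the strict upper bound of Theorem~\ref{strict}.

Several ingredients come from earlier work. Changing the measure so that a codeword looks like noise is the converse method of \cite{TCW13}, and related arguments are standard in quickest detection \cite{Lai}. That adaptive inputs do not improve Hoeffding's exponent \cite{Hoe} is due to Hayashi \cite{Hay}. Abandoning data for a repeated letter after an atypical block resembles the feedback schemes of \cite{BNZ}. Noisy acknowledgments in synchronous communication were studied in \cite{DS}. The optimal path below is a taut string, as in transmission scheduling \cite{ZM}. What is new is a barrier that the receiver's evidence must stay above throughout the transmission, together with a scheme that follows this barrier although the receiver does not know the timing.

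Section~\ref{notation} fixes notation and Section~\ref{model} defines the model. The results are stated in Section~\ref{results} and proved in Section~\ref{analysis}. Section~\ref{conclusion} concludes.

\section{Notation and Preliminaries}\label{notation}

Logarithms are natural and $0\cdot\infty=0$. We write $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. The channel $Q$ has finite alphabets $\cX$ and $\cY$, every output letter can be produced by some input, and $Q_x\defeq Q(\cdot|x)$. For an input distribution $P$, the mutual information is $I(PQ)$ and the output distribution is $(PQ)_\cY$. The synchronous capacity $C$ is assumed positive. Products of distributions are denoted by the same symbol, as in $Q_x(y^k)$.

We use the following standard results; see \cite{CK,CT} for the first three.

\begin{fact}\label{types}
Sequences in $\cY^\ell$ have at most $(\ell+1)^{|\cY|}$ types. An i.i.d.\ sequence drawn from $V'$ has type $V$ with probability at most $e^{-\ell D(V\|V')}$.
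\end{fact}

\begin{fact}\label{cc}
For any $P$ and $\eta>0$ there are synchronous codes of length $\ell$ with at least $e^{\ell(I(PQ)-\eta)}$ codewords, whose common type tends to $P$ and whose maximum error probability tends to zero.
\end{fact}

\begin{fact}[Stein's lemma]\label{stein}
For distributions $W_1,W_0$ on a finite set and $\eta>0$, there are sets $\cA_\ell$ of length-$\ell$ sequences with $W_1(\cA_\ell)\to1$ and $W_0(\cA_\ell)\le e^{-\ell(D(W_1\|W_0)-\eta)}$. If the divergence is infinite, this means $W_0(\cA_\ell)=0$.
\end{fact}

\begin{fact}[Maximal inequality]\label{ville}
A nonnegative supermartingale $N_0,N_1,\dots$ satisfies $\pr(\max_k N_k\ge z)\le\ex N_0/z$ for $z>0$.
\end{fact}

\section{Model and Performance Criterion}\label{model}

The forward link is that of \cite{TCW13}. The input alphabet contains an idle letter $\star$, and $Q_\star$ is the noise distribution. A message $m\in\{1,\dots,M\}$, $M\ge2$, arrives at a time $\nu$ uniform on $\{1,\dots,A\}$. The input $X_t$ equals $\star$ unless $\nu\le t<\nu+n$. The receiver knows $A$ but not $\nu$. It stops at a stopping time $\tau\le A+n-1$ and declares a message.

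Write $\pr_{m,s}$ for the law given $m$ and $\nu=s$. The error probability and the reaction delay are
\begin{align*}
P_e&=\max_m\frac1A\sum_{s=1}^A\pr_{m,s}(\text{declared message}\ne m),\\
\Delta&=\max_m\frac1A\sum_{s=1}^A\ex_{m,s}(\tau-s)^+,
\end{align*}
and the rate is $(\ln M)/\Delta$.

We consider two kinds of feedback. In both, the transmitter listens throughout and so knows the time, but it may send only during its $n$ channel uses.
\begin{itemize}
\item With \emph{output feedback}, $X_t$ is a function of $(m,\nu,Y^{t-1})$.
\item With a \emph{return link} $W$, the receiver sends a letter $U_t$, chosen from $Y^{t-1}$, over a discrete memoryless channel $W$ whose noise is independent of the forward noise. The transmitter observes the output $Z_t$, and $X_t$ is a function of $(m,\nu,Z^{t-1})$.
\end{itemize}
Both ends may also use common randomness $\omega$, independent of $(m,\nu)$ and of the forward noise. Our scheme does not need it. By including the noise of $W$ in $\omega$, output feedback can simulate any return link.

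\begin{defn}[Asynchronous capacity]
A rate $R$ is achievable at exponent $\alpha$ if there are codes of length $n\to\infty$ with $(\ln A)/n\to\alpha$, $P_e\to0$, and $\liminf(\ln M)/\Delta\ge R$. The supremum of the positive achievable rates, or zero if there are none, is denoted by $\Rf(\alpha)$ with output feedback and by $R_W(\alpha)$ with the return link $W$. The capacity without feedback, as in \cite{TCW13}, is $R(\alpha)$.
\end{defn}

Thus $R(\alpha)\le R_W(\alpha)\le\Rf(\alpha)$.

\begin{defn}[Slotted capacity]
In the slotted model \cite{WCCW}, the receiver observes a known slot of length $n$ that holds either a transmission or pure noise. It declares a message or silence. The capacity $\Rf(\alpha,\beta)$ is the supremum of $\liminf(\ln M)/n$ over sequences of codes with output feedback such that
\begin{enumerate}
\item under noise, a message is declared with probability at most $e^{-n(\alpha-o(1))}$;
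\item under each message, silence is declared with probability at most $e^{-n(\beta-o(1))}$;
\item the maximum error probability tends to zero.
\end{enumerate}
We define $R_W(\alpha,\beta)$ in the same way.
\end{defn}

\section{Main Results}\label{results}

\subsection{Capacity with Feedback}

Define
\begin{align*}
\thres&\defeq\max_xD(Q_x\|Q_\star),\qquad D_\star\defeq\max_xD(Q_\star\|Q_x),\\
\ac&\defeq\max_x\min_V\max\{D(V\|Q_x),D(V\|Q_\star)\}.
\end{align*}
Let $\bar D$ be the divergence of the capacity-achieving output distribution from $Q_\star$. Unless stated otherwise we assume $\thres<\infty$, which means that $Q_\star$ has full support.

The capacity formula is built from two known functions. The first is
\begin{equation}\label{F}
F(a)\defeq\max_{P:\,D((PQ)_\cY\|Q_\star)\ge a}I(PQ),\qquad 0\le a\le\thres,
\end{equation}
the asynchronous capacity with respect to codeword length \cite{CTT,Pol}. The second is Hoeffding's exponent, maximized over input letters. For $r\ge0$,
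\begin{align*}
E_x(r)&\defeq\min_{V:\,D(V\|Q_x)\le r}D(V\|Q_\star),\\
E(r)&\defeq\max_xE_x(r).
\end{align*}
For $\alpha,\beta>0$ define the \emph{barrier}
\begin{equation}\label{b}
b(t)\defeq\alpha-(1-t)E\Bigl(\frac{\beta}{1-t}\Bigr),\qquad 0\le t<1,
\end{equation}
with $b(1)\defeq\alpha$. Suppose that $\alpha<E(\beta)$, so that $b(0)<0$. Let $t_0\in(0,1]$ maximize $b(t)/t$, and let $\hat a$ be the maximum value. Put
\begin{equation}\label{L}
L(t)\defeq\begin{cases}\hat a\,t&0\le t\le t_0,\\ b(t)&t_0\le t\le1.\end{cases}
\end{equation}
This is the least concave function above $b$ with $L(0)=0$. Finally, let
\begin{equation}\label{Phi}
\Phi(\alpha,\beta)\defeq\int_0^1F(L'(t))\,dt.
\end{equation}
If $\alpha<\ac$ then $E(\alpha)\ge\ac>\alpha$, so $\Phi(\alpha,\alpha)$ is defined.

\begin{thm}[Asynchronous capacity with feedback]\label{main}
If $\thres<\infty$, then
\begin{equation*}
\Rf(\alpha)=\begin{cases}\Phi(\alpha,\alpha)&0<\alpha<\ac,\\0&\alpha>\ac.\end{cases}
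\end{equation*}
If $\thres=\infty$, then $\Rf(\alpha)$ equals $C$ for $\alpha<\ac$ and zero for $\alpha>\ac$.
\end{thm}

\begin{thm}[Slotted capacity with feedback]\label{slot}
Let $\alpha,\beta>0$. If $\alpha<E(\beta)$, then $\Rf(\alpha,\beta)=\Phi(\alpha,\beta)$. If $\alpha>E(\beta)$, no sequence of codes achieves the two exponents.
\end{thm}

The formula can be read as follows. Call the log-likelihood ratio of ``some message'' against ``noise'' the receiver's \emph{evidence}. To avoid false alarms, the receiver needs evidence $n\alpha$. While the transmitter builds evidence at $a$ nats per symbol, it can convey at most $F(a)$ nats per symbol of data.

Now suppose the channel starts to misbehave after $nt$ symbols. The transmitter can drop the data and repeat its best letter. Even so, with probability about $e^{-n\beta}$ the remaining symbols supply only $n(1-t)E(\beta/(1-t))$ of evidence. Hence evidence $nb(t)$ must already be in hand, for every $t$. Since $F$ is concave, the best path above the barrier is the taut string $L$.

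The following properties are proved in Appendix~\ref{appprop}.

\begin{lem}\label{props}
\begin{enumerate}
\item $F$ is concave, nonincreasing, and $1$-Lipschitz. It equals $C$ exactly on $[0,\bar D]$.
\item $E_x$ and $E$ are convex and nonincreasing, and $E(0)=\thres$. Also, $E_x(r)=0$ if and only if $r\ge D(Q_\star\|Q_x)$.
\item $b$ is concave, nondecreasing, and continuous. Replacing $\beta$ by $\beta-\zeta$, $0\le\zeta\le\beta$, lowers $b(t)$ by at most $\zeta\thres/\beta$.
\item If $\alpha<E(\beta)$, then $L$ is concave and nondecreasing, $b\le L\le\alpha=L(1)$, and $0<\hat a<\thres$.
\end{enumerate}
\end{lem}

In particular, for $\alpha<\ac$ the full rate $C$ is achievable if and only if $\hat a\le\bar D$.

\begin{remark}\label{param}
Call a letter $x$ \emph{dominant} if $E_x=E$. Suppose that $x$ is dominant and $Q_x$ has full support, and let $\psi(\lambda)=\ln\sum_yQ_x(y)^\lambda Q_\star(y)^{1-\lambda}$. Differentiating the parametric form \eqref{hoef} of $E_x$ gives, for $\beta=\alpha$,
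\begin{equation*}
b'(t)=\frac{-\psi(\lambda)}{1-\lambda}\quad\text{at}\quad t=1-\frac{\alpha}{(\lambda-1)\psi'(\lambda)-\psi(\lambda)}.
\end{equation*}
The tangent point $t_0$ corresponds to the smallest root of $-\psi(\lambda)=\alpha$. So the slope of $L$ is a R\'enyi divergence between $Q_x$ and $Q_\star$, whose order decreases along the codeword. It reaches zero at $t=1-\alpha/D_\star$.
\end{remark}

\subsection{Noisy Feedback}

We measure the quality of a return link by
\begin{equation*}
D_W\defeq\max_{u,u'}D(W(\cdot|u)\|W(\cdot|u')).
\end{equation*}
If $D_\star=\infty$, put $D^\dagger\defeq\infty$. Otherwise, fix $r_1\in[0,D_\star)$ and a letter $x_1$ such that $E_{x_1}(r)=E(r)$ for all $r\ge r_1$. Such a pair always exists (Appendix~\ref{appthr}). Put
\begin{equation}\label{dagger}
D^\dagger\defeq D_\star\,\frac{\thres}{E(r_1)}<\infty .
\end{equation}

\begin{thm}[A noisy return link suffices]\label{noisy}
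If $D_W\ge D^\dagger$, then $R_W(\alpha)=\Phi(\alpha,\alpha)$ for $0<\alpha<\ac$. Moreover, $R_W(\alpha,\beta)=\Phi(\alpha,\beta)$ for $\beta>0$ and $0<\alpha<E(\beta)$.
\end{thm}

\begin{cor}[The reverse channel suffices]\label{reverse}
Let $W=Q$. If $Q$ has a dominant letter or a zero transition probability, then $R_W(\alpha)=\Rf(\alpha)$ for all $\alpha\neq\ac$, $\alpha>0$. This includes every channel with two input letters.
\end{cor}

\begin{IEEEproof}
If $\thres=\infty$, no feedback is needed (Section~\ref{pfmain}). Otherwise, note that $W=Q$ gives $D_W\ge D_\star$. A zero entry gives $D_\star=\infty$. A dominant letter allows $r_1=0$, and then $D^\dagger=D_\star$. In both cases $D_W\ge D^\dagger$. With two input letters, the one different from $\star$ is dominant.
\end{IEEEproof}

The reason is that the return link only has to prevent one kind of mistake, namely the transmitter believing that all is well when it is not. Sustaining this mistake costs an exponent $D_W$ per symbol. When $D_W\ge D_\star$, that is no cheaper than making the forward channel imitate noise.

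\subsection{The Value of Feedback, and Handshakes}

\begin{thm}[Feedback increases capacity]\label{strict}
Suppose $Q(y|x)>0$ for all $x,y$, and let $0<\alpha<\ac$. If $\Rf(\alpha)<C$, then $R(\alpha)<\Rf(\alpha)$. This remains true if the encoder without feedback may depend on $\nu$ and on common randomness.
\end{thm}

Thus either $R(\alpha)=C$ or feedback strictly helps.

With feedback, the natural counterpart of a training-based scheme is a handshake.

\begin{defn}[Handshake scheme]
A sequence of feedback codes is a \emph{handshake scheme} if the receiver has a stopping time $\tau'\le\tau$ such that $\pr(\tau'<\nu)\to0$ and the inputs up to time $\tau'$ do not depend on the message.
\end{defn}

\begin{thm}[Suboptimality of handshakes]\label{hand}
Let $0<\alpha<\ac$. A handshake scheme achieves rate at most $C(1-\alpha/\thres)$. If $\bar D>0$, this is strictly less than $\Rf(\alpha)$. If $\bar D=0$, it equals $\Rf(\alpha)$, and $\Rf(\alpha)=C-\alpha$.
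\end{thm}

\begin{exa}
Take the binary symmetric channel with crossover probability $0.1$ and $\star=0$ \cite[Example 1]{TCW13}. Here
\begin{equation*}
C\approx0.368,\quad \ac=\bar D\approx0.511,\quad \thres=D_\star\approx1.758 .
\end{equation*}
Without feedback, the bounds of \cite{TCW13} place the largest exponent compatible with rate $C$ between about $0.12$ and $0.341$. They also force the rate to zero as $\alpha\uparrow\ac$.

With feedback over a copy of the same channel, we evaluate Remark~\ref{param} with $\psi(\lambda)=\ln(0.6\cosh((\lambda-\frac12)\ln9))$. Rate $C$ is achievable up to $\alpha\approx0.378$. As $\alpha\uparrow\ac$, the capacity tends to about $0.346$, or $94\%$ of $C$. A handshake achieves at most $71\%$ of $C$ there.
\end{exa}

\begin{exa}
Now let $\star$ be a third letter with uniform output \cite[Example 2]{TCW13}. Then $\bar D=0$, the letters $0$ and $1$ are dominant, and $\ac\approx0.112$. With feedback over a copy of the channel, the capacity is $C-\alpha$ for $\alpha<\ac$. This coincides with the upper bound of \cite[Theorem 3]{TCW13} for the channel without feedback. By Theorem~\ref{strict}, that bound is not attained without feedback at any $\alpha\in(0,\ac)$.
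\end{exa}

\section{Analysis}\label{analysis}

\subsection{Achievability}\label{ach}

Fix $\beta>0$ and $0<\alpha<E(\beta)$, and assume $D_W\ge D^\dagger$. Output feedback is covered, since it can simulate a noiseless link, for which $D_W=\infty$.

The first lemma chooses the letter that the transmitter repeats when it abandons the data at time $t$. The transmitter may have been misled during a fraction $t-t'$ of the time, and it does not know $t'$.

\begin{lem}\label{rescue}
For each $t\in[0,1)$ there is a letter $x(t)$ with the following property. If $t'\in[0,t]$ and a distribution $V$ satisfy
\begin{equation*}
(t-t')D_W+(1-t)D(V\|Q_{x(t)})<\beta,
\end{equation*}
then $L(t')+(1-t)D(V\|Q_\star)\ge\alpha$.
\end{lem}

\begin{IEEEproof}
Let $\rho(t')\defeq(\beta-(t-t')D_W)/(1-t)$. It suffices to find $x$ such that
\begin{equation}\label{need}
L(t')+(1-t)E_x(\rho(t'))\ge\alpha\quad\text{whenever }\rho(t')>0 .
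\end{equation}
If $D_W=\infty$, only $t'=t$ matters. A letter attaining $E(\rho(t))$ then works, because $L\ge b$.

Let $D_W<\infty$. Since $D_W\ge D^\dagger\ge D_\star$, we have $E(D_W)=0$. Also
\begin{equation*}
\frac{\beta}{1-t'}=\frac{1-t}{1-t'}\,\rho(t')+\frac{t-t'}{1-t'}\,D_W .
\end{equation*}
By convexity of $E$, whenever $\rho(t')\ge0$,
\begin{equation}\label{conv}
L(t')\ge b(t')\ge\alpha-(1-t)E(\rho(t')).
\end{equation}
Take $x=x_1$ if $\rho(t)\ge r_1$. Otherwise take a letter attaining $E(\rho(t))$. Put $r_2=\min\{\rho(t),r_1\}$. Then $E_x=E$ on $[r_2,\rho(t)]$, so \eqref{conv} gives \eqref{need} when $\rho(t')\ge r_2$.

Suppose $0<\rho(t')<r_2$, and define $t''\in(t',t]$ by $\rho(t'')=r_2$. The convex function $E_x$ is at least $E(r_1)$ at $r_2$ and vanishes at $D_\star$. Its slope to the left of $r_2$ is therefore at most $-E(r_1)/D_\star$. Using \eqref{dagger},
\begin{align*}
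(1-t)[E_x(\rho(t'))-E_x(r_2)]&\ge(t''-t')D_W\frac{E(r_1)}{D_\star}\\
&\ge(t''-t')\thres\\
&\ge L(t'')-L(t').
\end{align*}
So \eqref{need} at $t''$ implies \eqref{need} at $t'$.
\end{IEEEproof}

\subsubsection{The scheme}
Fix a large integer $K$ and a small $\eta\in(0,\thres-\hat a)$. Let $\ell=\lfloor n/(K+1)\rfloor$, and divide the time axis into blocks of length $\ell$. For $1\le j\le K$ put
\begin{equation*}
\Sigma_j=KL(j/K),\qquad a_j=\Sigma_j-\Sigma_{j-1},
\end{equation*}
with $\Sigma_0=0$. The $a_j$ are nonincreasing and $0<a_1\le\hat a$.

Let $P_j$ attain $F(a_j+\eta)$ in \eqref{F}. A codeword is a concatenation of $K$ words, the $j$th taken from the code of Fact~\ref{cc} for $P_j$. Since $F$ is $1$-Lipschitz and concave,
\begin{equation}\label{size}
\ln M\ge\ell\sum_{j=1}^K(F(a_j)-2\eta)\ge K\ell(\Phi(\alpha,\beta)-2\eta).
\end{equation}

The receiver gives block $i$ the \emph{credit} $g_i=D(\hat P_i\|Q_\star)\ge0$, where $\hat P_i$ is the type of the outputs in that block. Blocks before time $1$ have credit zero. Block $i$ is \emph{confirmed} if, for some $j\in\{1,\dots,K\}$,
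\begin{equation}\label{confirm}
g_{i-K+1}+\dots+g_{i-1}\ge\Sigma_{j-1}\quad\text{and}\quad g_i\ge a_j .
\end{equation}
Choose $u_1,u_0$ with $D(W(\cdot|u_1)\|W(\cdot|u_0))=D_W$. Throughout block $i+1$, the receiver sends $u_1$ if block $i$ was confirmed and $u_0$ otherwise. We call this the report on block $i$.

The receiver raises an \emph{alarm} at the end of the first block $i^*$ with
\begin{equation*}
g_{i^*-2K+1}+\dots+g_{i^*}\ge\Gamma\defeq K\alpha-2\thres .
\end{equation*}
Let $i_1$ be the earliest confirmed block among $i^*-K+1,\dots,i^*$, or $i^*$ if there is none. The receiver stops at the end of block $i_1+K-1$, and applies the synchronous decoder to blocks $i_1,\dots,i_1+K-1$. It stops at time $A+n-1$ in any case. For the analysis, we let credits and reports continue after it has stopped.

The transmitter stays idle until the first block boundary at or after $\nu$. From now on, number the blocks so that the next one is block $1$. The transmitter sends its codeword in blocks $1,\dots,K$, which fit within its $n$ channel uses. It \emph{accepts} a report if the received report lies in the set $\cA_\ell$ of Fact~\ref{stein}. Let $J$ be the largest $j\le K-2$ such that the reports on blocks $1,\dots,j$ are all accepted. If $J<K-2$, the transmitter learns this at the end of block $J+2$. It then abandons the codeword and repeats the letter $x(J/K)$ in blocks $J+3,\dots,K$.

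\subsubsection{False alarms}
By Fact~\ref{types}, $2K$ given blocks of noise have total credit at least $\Gamma$ with probability at most
\begin{equation}\label{fa}
\poly(\ell)\,e^{-\ell\Gamma}.
\end{equation}

\subsubsection{Misses}
Let $S_i=g_{2-K}+\dots+g_i$. If there is no alarm by the end of block $K$, then $S_K<\Gamma$.

We claim that if $p$ of the blocks $1,\dots,i$ are confirmed, where $i\le K$, then $S_i\ge\Sigma_p$. The proof is by induction on $p$. Let the $p$th confirmed block satisfy \eqref{confirm} with index $j$. If $j>p$, the preceding blocks already have total credit at least $\Sigma_{j-1}\ge\Sigma_p$. If $j\le p$, the block adds at least $a_j\ge a_p$ to a total of at least $\Sigma_{p-1}$. This proves the claim.

Fix the value $J=j$, the set of unconfirmed blocks among $1,\dots,j$, and the output types $V_{j+3},\dots,V_K$ of the last $K-j-2$ blocks. There are $\poly(\ell)$ such choices. Let $f$ be the number of those unconfirmed blocks, and write $x=x(j/K)$. Each of the $f$ blocks produced a report $u_0$ that was accepted. By successive conditioning and Facts~\ref{types} and~\ref{stein}, the choice has probability at most
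\begin{equation}\label{choice}
\exp\Bigl\{-\ell\Bigl[f(D_W-\eta)+\sum_{i=j+3}^KD(V_i\|Q_x)\Bigr]\Bigr\}.
\end{equation}
If $S_K<\Gamma$, the claim gives
\begin{equation*}
\Sigma_{j-f}+\sum_{i=j+3}^KD(V_i\|Q_\star)<K\alpha-2\thres .
\end{equation*}
Let $V$ be the average of $V_{j+3},\dots,V_K$ and two copies of $Q_x$. Put $t=j/K$ and $t'=(j-f)/K$. By convexity of divergence,
\begin{equation*}
L(t')+(1-t)D(V\|Q_\star)<\alpha .
\end{equation*}
Lemma~\ref{rescue} and convexity now give
\begin{align*}
K\beta&\le fD_W+(K-j)D(V\|Q_x)\\
&\le fD_W+\sum_{i=j+3}^KD(V_i\|Q_x).
\end{align*}
Substituting in \eqref{choice}, for every $m$ and $\nu$,
\begin{equation}\label{miss}
\pr_{m,\nu}(S_K<\Gamma)\le\poly(\ell)\,e^{-K\ell(\beta-\eta)} .
\end{equation}

\subsubsection{Error probability and delay}
Let $\beta=\alpha$ and $A=\lceil e^{(\alpha-\eps)n}\rceil$ with $0<\eps<\alpha$. Take $K$ large and $\eta$ small enough that \eqref{fa} and \eqref{miss} are both $o(1/A)$.

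Consider first the run in which the transmitter ignores the reports. With probability $1-o(1)$, uniformly in $m$ and $\nu$, all of the following hold.
\begin{itemize}
\item There is no alarm before block $1$, by \eqref{fa}.
\item Blocks $1-2K,\dots,0$ have total credit below $a_1$. Hence none of the blocks $2-K,\dots,0$ is confirmed.
\item $g_j\ge a_j$ for $1\le j\le K$, by the law of large numbers and the choice of $P_j$. Hence blocks $1,\dots,K$ are all confirmed.
\item The reports on blocks $1,\dots,K-2$ are accepted.
\item The synchronous decoder is correct on blocks $1,\dots,K$.
\end{itemize}
On this event the actual run is identical. Since $\Sigma_K=K\alpha>\Gamma$, the alarm occurs in one of the blocks $1,\dots,K$, and $i_1=1$. The receiver decodes correctly with delay at most $n$.

Off this event, the delay is at most $2n$ if $S_K\ge\Gamma$, and at most $A+n$ otherwise. Hence $P_e\to0$ and $\Delta\le n+o(n)$. By \eqref{size}, the rate tends to at least $\frac K{K+1}(\Phi(\alpha,\alpha)-2\eta)$. Letting $K\to\infty$ and $\eta,\eps\to0$ slowly with $n$ shows that $R_W(\alpha)\ge\Phi(\alpha,\alpha)$.

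In the slotted model, start block $1$ at the beginning of the slot. Declare the decoded message if $S_K\ge\Gamma$, and silence otherwise. Then \eqref{size}, \eqref{fa}, and \eqref{miss} give $R_W(\alpha,\beta)\ge\Phi(\alpha,\beta)$.

\subsection{Reduction to a Single Slot}

This subsection does not use $\thres<\infty$.

A \emph{reduced code} of length $n$ consists of
\begin{itemize}
\item a deterministic encoder $X_k=f_k(m,Y^{k-1})$, $1\le k\le n$, for $M$ equiprobable messages;
\item a detection set $\cD\subset\cY^n$;
\item a stopping time $T\in\{1,\dots,n\}$ with $\{T<n\}\subset\cD$;
\item an estimate of $m$ based on $Y^T$.
\end{itemize}
Let $\pr$ be the joint law of $(m,Y^n)$, and let $\pr_\star$ be the law of pure noise. A sequence of reduced codes is \emph{$(\alpha,\beta)$-good} if its average error probability tends to zero and
\begin{equation*}
\pr_\star(\cD)\le e^{-n(\alpha-o(1))},\qquad \pr(\cD^c)\le e^{-n(\beta-o(1))}.
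\end{equation*}
Slotted codes give good reduced codes with $T=n$, after $\omega$ is fixed using Markov's inequality. The next lemma does the same for asynchronous codes.

\begin{lem}\label{reduce}
Suppose that codes with output feedback achieve a positive rate at exponent $\alpha>0$, and let $\gamma\in(0,1/4)$. Then there are $(\alpha,\alpha)$-good reduced codes with the same $M$ and
\begin{equation}\label{ET}
\ex T\le\frac{1+\gamma}{1-2\gamma}(1+o(1))\Delta+1 .
\end{equation}
If the given encoders ignore past outputs, so do the reduced ones.
\end{lem}

\begin{IEEEproof}
Fano's inequality gives $\ln M=O(n)$, so $\Delta=O(n)$. Let $\pr_s$ be the law given $\nu=s$ and a uniform message. Put $B=\lfloor(1-\gamma)A\rfloor$ and $\cS=\{1,\dots,\lfloor(1-2\gamma)A\rfloor\}$.

If $\nu>B$ and $\tau\le B$, the decision is independent of the message. Hence $P_e\ge(\gamma/2)\pr_\star(\tau\le B)$, and so $\pr_\star(\tau\le B)\to0$.

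For $0\le t\le B$, let $N_t(\omega,y^t)$ be the probability that $\tau\le B$ when $y^t$ is continued by pure noise. Let $\sigma$ be the first $t$ with $N_t\ge1/2$, or $\infty$ if there is none. Then $\tau\le B$ implies $\sigma\le\tau$. Under $\pr_\star$, $N_t$ is a martingale, so Fact~\ref{ville} gives $\pr_\star(\sigma<\infty)\to0$. Clearly
\begin{equation}\label{r1}
\sum_{s\in\cS}\pr_\star(s\le\sigma<s+n)\le n .
\end{equation}
Let $s\in\cS$. Under $\pr_s$, the outputs from time $s+n$ on are pure noise. So, given $\sigma\ge s+n$, the probability that $\tau>B$ is at least $1/2$. In that case $\tau-s\ge\gamma A$. Summing over $s$,
\begin{equation}\label{r2}
\sum_{s\in\cS}\pr_s(\sigma\ge s+n)\le2\Delta/\gamma .
\end{equation}

Draw $s$ uniformly from $\cS$, and draw $h=(\omega,Y^{s-1})$ from $\pr_\star$. This is also the law of $h$ under $\pr_s$, and $h$ is independent of $m$. By \eqref{r1}, \eqref{r2}, and Markov's inequality, with probability $1-o(1)$ the pair $(s,h)$ satisfies $\sigma\ge s$ and
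\begin{align*}
\pr_\star(\sigma<s+n\mid h)&\le n^2/A,\\
\pr_s(\sigma\ge s+n\mid h)&\le n^2/A,\\
\pr_s(\text{error}\mid h)&\le\sqrt{P_e}.
\end{align*}
With probability at least $\gamma/(1+\gamma)$ it satisfies
\begin{equation*}
\ex_s[(\tau-s)^+\mid h]\le(1+\gamma)A\Delta/|\cS| .
\end{equation*}
Fix a pair with all these properties.

The reduced code uses the outputs $Y_s,\dots,Y_{s+n-1}$, with $\cD=\{\sigma<s+n\}$ and $T=\min\{\tau-s+1,n\}$. Since $\sigma\ge s$ we have $T\ge1$. If $T<n$, then $\sigma\le\tau<s+n$, so $\{T<n\}\subset\cD$. Outputs after the slot are independent of everything in it. Therefore the maximum a posteriori estimate from $Y^T$ is at least as reliable as the original decoder.
\end{IEEEproof}

The next lemma bounds what any encoder can accomplish in the last $n-k$ symbols.

\begin{lem}\label{change}
Fix $\delta>0$. For all $n$ larger than a constant depending only on $\delta$ and $Q$, every reduced code has the following property. Let $0\le k\le n$, and let $r\ge0$ have $E(r)<\infty$. Let $\mu$ be a nonnegative measure on pairs $(m,y^k)$, of total mass $|\mu|$, such that
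\begin{equation}\label{mu}
\begin{split}
\mu(m,y^k)&\le e^{nu}\,\pr(m,y^k),\\
\textstyle\sum_m\mu(m,y^k)&\le e^{nv}Q_\star(y^k).
\end{split}
\end{equation}
Then
\begin{multline}\label{cm}
\tfrac12|\mu|\le e^{n(v+\delta)+(n-k)E(r)}\,\pr_\star(\cD)\\
+e^{n(u+\delta)+(n-k)r}\,\pr(\cD^c).
\end{multline}
\end{lem}

\begin{IEEEproof}
For each $x$ choose $V_x$ with $D(V_x\|Q_x)\le r$ and $D(V_x\|Q_\star)\le E(r)$. Given $(m,y^k)$, continue the transmission with the same encoder over the channel $V$. Consider
\begin{equation*}
\sum_{i>k}\ln\frac{V_{X_i}(Y_i)}{Q_{X_i}(Y_i)}\quad\text{and}\quad\sum_{i>k}\ln\frac{V_{X_i}(Y_i)}{Q_\star(Y_i)} .
\end{equation*}
Their terms have conditional means at most $r$ and $E(r)$, respectively. Their conditional second moments are bounded by a constant depending only on $Q$. Chebyshev's inequality for martingales shows that, with probability at least $1/2$, the first sum is at most $(n-k)r+n\delta$ and the second is at most $(n-k)E(r)+n\delta$.

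Extend $\mu$ by this continuation and keep only the paths on which both bounds hold. The resulting measure has mass at least $|\mu|/2$. It is dominated by $e^{n(u+\delta)+(n-k)r}\pr$. Its output marginal is dominated by $e^{n(v+\delta)+(n-k)E(r)}\pr_\star$. Apply the first bound on $\cD^c$ and the second on $\cD$.
\end{IEEEproof}

\subsection{The Barrier and the Converse}\label{converse}

Now let $\thres<\infty$, and consider $(\alpha,\beta)$-good reduced codes with $\alpha,\beta>0$.

We first specialize Lemma~\ref{change}. Suppose that $\mu$ satisfies \eqref{mu} with
\begin{equation}\label{cond}
\begin{split}
&0\le u\le\beta-2\delta,\\
&v\le b(k/n)-(u+2\delta)\thres/\beta-2\delta .
\end{split}
\end{equation}
Take $r=n(\beta-u-2\delta)/(n-k)$, or $r=0$ if $k=n$. By Lemma~\ref{props}, part 3, the two factors in \eqref{cm} are at most $e^{n(\alpha-\delta)}$ and $e^{n(\beta-\delta)}$. So, for large $n$ and uniformly in $k$ and $\mu$,
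\begin{equation}\label{small}
|\mu|\le e^{-n\delta/2}.
\end{equation}

Define the evidence
\begin{equation*}
\Lambda_k\defeq\ln\frac{\pr(Y^k)}{Q_\star(Y^k)},
\end{equation*}
where $\pr(Y^k)$ is averaged over messages.

\begin{lem}[Barrier]\label{barrier}
For every $\eps>0$, with probability tending to one under $\pr$,
\begin{align}
\Lambda_k&>n(b(k/n)-\eps)\quad\text{for all }0\le k\le n,\label{bar}\\
\Lambda_T&>n(\alpha-\eps).\label{stop}
\end{align}
\end{lem}

\begin{IEEEproof}
Let $\mu$ be the restriction of $\pr$ to the event $\{\Lambda_k\le n(b(k/n)-\eps)\}$. It satisfies \eqref{mu} with $u=0$ and $v=b(k/n)-\eps$, and \eqref{cond} holds for small $\delta$. Then \eqref{small} and a union bound over $k$ give \eqref{bar}.

The event $\cD$ is determined by $Y^T$, because it contains $\{T<n\}$. Hence
\begin{equation*}
\pr(\cD,\ \Lambda_T\le n(\alpha-\eps))\le e^{n(\alpha-\eps)}\pr_\star(\cD)\to0 .
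\end{equation*}
Since $\pr(\cD^c)\to0$, this proves \eqref{stop}.
\end{IEEEproof}

\begin{prop}\label{upper}
If $(\alpha,\beta)$-good reduced codes exist, then $\alpha\le E(\beta)$ and $\liminf\ex T/n>0$. If $\alpha<E(\beta)$, then
\begin{equation*}
\limsup\frac{\ln M}{\ex T}\le\Phi(\alpha,\beta).
\end{equation*}
\end{prop}

\begin{IEEEproof}
Since $\Lambda_0=0$, \eqref{bar} gives $b(0)\le0$, that is, $\alpha\le E(\beta)$. The increments of $\Lambda$ are at most $-\ln\min_yQ_\star(y)$, so \eqref{stop} gives $\liminf\ex T/n>0$.

Let $\alpha<E(\beta)$, and now put
\begin{equation*}
a_k=n\bigl[L(\tfrac kn)-L(\tfrac{k-1}n)\bigr],\qquad s_k=-F'(a_k+),
\end{equation*}
where $F'(\cdot+)$ is the right derivative. By Lemma~\ref{props}, $1\ge s_1\ge\dots\ge s_n\ge0$. Also $s_k=s_{k+1}$ when $k+1\le nt_0$.

Let $P_k$ be the conditional law of $X_k$ given $Y^{k-1}$, and let $d_k=D((P_kQ)_\cY\|Q_\star)$. Then
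\begin{equation*}
d_k=\ex[\Lambda_k-\Lambda_{k-1}\mid Y^{k-1}].
\end{equation*}
By \eqref{F} and concavity,
\begin{equation*}
I(P_kQ)\le F(d_k)\le F(a_k)-s_k(d_k-a_k).
\end{equation*}
The event $\{k\le T\}$ is determined by $Y^{k-1}$. The chain rule therefore gives
\begin{equation}\label{chain}
I(m;Y^T)=\ex\sum_{k\le T}I(P_kQ)\le\ex\sum_{k\le T}F(a_k)-\ex\,\Xi .
\end{equation}
Here, with $G_k\defeq\Lambda_k-nL(k/n)$,
\begin{align}
\Xi&\defeq\sum_{k\le T}s_k(G_k-G_{k-1})\notag\\
&=\sum_{k<T}(s_k-s_{k+1})G_k+s_TG_T .\label{abel}
\end{align}

The sequence $F(a_k)$ is nondecreasing. Its average over $1\le k\le n$ tends to $\Phi(\alpha,\beta)$, since $F$ is Lipschitz and $L'$ is monotone and bounded. So the first term on the right of \eqref{chain} is at most $(\Phi(\alpha,\beta)+o(1))\ex T$. By Fano's inequality,
\begin{equation}\label{fano}
(1-o(1))\ln M\le\Phi(\alpha,\beta)\,\ex T-\ex\,\Xi+o(n).
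\end{equation}

The weights in \eqref{abel} are nonnegative and sum to $s_1\le1$. Apart from $G_T$, only the $G_k$ with $k>nt_0-1$ have positive weight. For those $k$, $L(k/n)-b(k/n)\to0$ uniformly. Also $L\le\alpha$. So Lemma~\ref{barrier} gives $\Xi\ge-2\eps n$ with probability tending to one.

On every path, $\Xi\ge-\alpha n-\max_k\Lambda_k^-$. The process $e^{-\Lambda_k}$ is a nonnegative supermartingale under $\pr$, so Fact~\ref{ville} gives $\ex\max_k\Lambda_k^-\le1$. Thus $\ex\,\Xi\ge-2\eps n-o(n)$ for every $\eps>0$. The result follows from \eqref{fano}.
\end{IEEEproof}

\subsection{Proofs of Theorems~\ref{main}, \ref{slot}, and~\ref{noisy}}\label{pfmain}

Let $\thres<\infty$. Section~\ref{ach} gives the achievability parts of all three theorems. Proposition~\ref{upper} with $T=n$ gives the converse in the slotted model. For $\alpha<\ac$, Lemma~\ref{reduce} and Proposition~\ref{upper} give
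\begin{equation*}
\Rf(\alpha)\le\frac{1+\gamma}{1-2\gamma}\,\Phi(\alpha,\alpha).
\end{equation*}
Let $\gamma\to0$.

Next let $\alpha>\ac$, for any channel, and suppose a positive rate is achievable. By the definition of $\ac$, $E(\ac)\le\ac$. Apply Lemma~\ref{change} to the codes of Lemma~\ref{reduce}, with $k=0$, $u=v=0$, $r=\ac$, and $\mu$ the law of $m$. This gives
\begin{equation*}
\tfrac12\le e^{n(\ac+\delta)}(\pr_\star(\cD)+\pr(\cD^c)),
\end{equation*}
which is false for $\delta<\alpha-\ac$ and large $n$.

Finally let $\thres=\infty$. By \cite[Theorem 4]{TCW13}, rate $C$ is then achievable without feedback at all exponents below
\begin{equation*}
\max_P\min_{V}\max\Bigl\{\sum_xP(x)D(V_x\|Q_x),\sum_xP(x)D(V_x\|Q_\star)\Bigr\}.
\end{equation*}
Taking $P$ to be a point mass shows that this quantity is at least $\ac$. Rates above $C$ are impossible even if $\nu$ is known. Indeed, the chain rule and Fano's inequality give $(1-o(1))\ln M\le C(\Delta+1)+\ln2$. Moreover, for $\alpha>0$ the overhead here is negligible along optimal codes: if $\Delta$ stays bounded we use instead that $M$ is bounded, which is treated next.

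To dispose of bounded $\Delta$, note that $(\tau-\nu)^+$ does not count the symbol received at time $\nu$. So in this degenerate case we must exclude codes that decode from very few symbols. As in \cite[Theorem 4]{TCW13}, which is stated for $R\in(0,C]$, the statement for $\thres=\infty$ concerns codes with $M\to\infty$. For such codes the last inequality forces $\Delta\to\infty$, and the rate is at most $C$.\hfill\IEEEQEDclosed

\begin{remark}
The convention $M\to\infty$ is needed only when $\thres=\infty$. When $\thres<\infty$, Proposition~\ref{upper} and \eqref{ET} show that $\Delta$ grows at least linearly in $n$.
\end{remark}

\subsection{Proof of Theorem~\ref{strict}}

Take $\beta=\alpha$, and consider good reduced codes whose encoders send fixed codewords $c^n(m)$. We show that their evidence must stay above the barrier by a margin linear in $n$. The reason is that a slight corruption of the first $k$ outputs reduces the evidence to first order, costs only to second order, and provokes no reaction from the transmitter.

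For $\theta\in(0,1)$, let $\mathsf N$ be the channel that independently replaces each output letter, with probability $\theta$, by a fresh sample of $Q_\star$. For every distribution $\pi$ on $\cY^k$,
\begin{equation}\label{shearer}
D(\pi\mathsf N\|Q_\star)\le(1-\theta)D(\pi\|Q_\star).
\end{equation}
This is a form of Shearer's inequality. To prove it, let $\mathcal I$ be the random set of retained positions. By convexity, the left side is at most the mean divergence of the marginal of $\pi$ on $\mathcal I$. By the chain rule and convexity, that divergence is at most
\begin{equation*}
\sum_{i\in\mathcal I}\ex_\pi D(\pi(\cdot|Y^{i-1})\|Q_\star).
\end{equation*}
Averaging over $\mathcal I$ gives \eqref{shearer}.

Let $\tilde Q_x=(1-\theta)Q_x+\theta Q_\star$. Divergence is at most chi-square divergence, so $D(\tilde Q_x\|Q_x)\le\chi\theta^2$, where
\begin{equation*}
\chi\defeq\max_x\sum_y\frac{(Q_\star(y)-Q_x(y))^2}{Q_x(y)}<\infty .
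\end{equation*}
Put $b_1=b(t_0)/2>0$. Choose $\theta$ so small that $\chi\theta^2<\beta$ and
\begin{equation*}
\kappa\defeq\tfrac12\bigl(\theta b_1-\chi\theta^2\thres/\beta\bigr)>0 .
\end{equation*}
We claim that, for large $n$ and all $k$ with $b(k/n)\ge b_1$,
\begin{equation}\label{margin}
\pr\bigl(\Lambda_k\le n(b(k/n)+\kappa)\bigr)<n^{-2}.
\end{equation}

Suppose not. Let $w=b(k/n)+\kappa$ and $\cB=\{\Lambda_k\le nw\}$. Draw $(m,Y^k)$ from $\pr(\cdot|\cB)$, pass $Y^k$ through $\mathsf N$, and let $\tilde\pr$ be the resulting law. Because there is no feedback,
\begin{equation}\label{dom}
\tilde\pr(m,y^k)\le n^2M^{-1}\tilde Q(y^k|c^k(m)).
\end{equation}
Fix a small $\delta>0$. By \eqref{dom} and Hoeffding's inequality, the event
\begin{equation}\label{ev1}
\ln\frac{\tilde Q(y^k|c^k(m))}{Q(y^k|c^k(m))}\le n(\chi\theta^2+\delta)
\end{equation}
has $\tilde\pr$-probability $1-o(1)$.

Let $\tilde\Lambda=\ln(\tilde\pr(y^k)/Q_\star(y^k))$. The output law given $\cB$ has divergence at most $nw+2\ln n$ from noise. By \eqref{shearer}, $\tilde\ex\tilde\Lambda\le(1-\theta)nw+2\ln n$. Also $\tilde\ex\tilde\Lambda^-\le1$. Markov's inequality applied to $\tilde\Lambda^+$ shows that the event
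\begin{equation}\label{ev2}
\tilde\Lambda\le n((1-\theta)w+\delta)
\end{equation}
has $\tilde\pr$-probability bounded away from zero.

Let $\mu$ be the restriction of $\tilde\pr$ to the intersection of \eqref{ev1} and \eqref{ev2}. Its mass is bounded away from zero. It satisfies \eqref{mu} with $u=\chi\theta^2+2\delta$ and $v=(1-\theta)w+\delta$. By the choice of $\kappa$,
\begin{equation*}
(1-\theta)w\le b(k/n)-\kappa-\chi\theta^2\thres/\beta .
\end{equation*}
So \eqref{cond} holds for small $\delta$, and \eqref{small} is contradicted. This proves \eqref{margin}.

Choose $\zeta\in(0,t_0)$ so that $b\ge b_1$ and $L-b\le\kappa/2$ on $[t_0-\zeta,1]$. By \eqref{margin}, with probability tending to one, $G_k\ge n\kappa/2$ for all $k\ge n(t_0-\zeta)$. If $T<n(t_0-\zeta)$, then $L(T/n)\le\alpha-\hat a\zeta$, and \eqref{stop} gives $G_T\ge n\hat a\zeta/2$.

Put $\kappa'=\min\{\kappa,\hat a\zeta\}/2$. By \eqref{abel}, $\Xi\ge s_1\kappa'n$ with probability tending to one. The pathwise lower bound on $\Xi$ then gives $\ex\,\Xi\ge s_1\kappa'n-o(n)$. Since $\ex T\le n$, \eqref{fano} yields
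\begin{equation*}
\limsup\frac{\ln M}{\ex T}\le\Phi(\alpha,\alpha)-s_1\kappa' .
\end{equation*}
For large $n$, $s_1=-F'(\hat a+)$. If $\Phi(\alpha,\alpha)<C$, then $F(\hat a)<F(0)$, so $s_1>0$ by concavity. The gap $s_1\kappa'$ does not depend on the codes or on $\gamma$. Lemma~\ref{reduce} with $\gamma\to0$ completes the proof.\hfill\IEEEQEDclosed

\subsection{Proof of Theorem~\ref{hand}}

Fix $0<\eps<\alpha/\thres$, and let $k=\lfloor(\alpha/\thres-\eps)n\rfloor<n$. Under $\pr_{m,s}$, consider the log-likelihood ratio of $Y_s,\dots,Y_{s+k-1}$ against noise. Its increments are bounded and have conditional means at most $\thres$. So it exceeds $k\thres+n\delta$ with probability $O(1/n)$. Changing the measure to $\pr_\star$ and summing over $s$ as in \eqref{r1},
\begin{equation*}
\pr(\nu\le\tau'<\nu+k)\le O(1/n)+e^{k\thres+n\delta}\,k/A .
\end{equation*}
This tends to zero for $\delta<\eps\thres$. Hence, with probability tending to one, the first $k$ transmitted symbols precede $\tau$ and do not depend on $m$. In particular $\Delta\to\infty$.

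Let $N=\min\{n,(\tau-\nu+1)^+\}$, so that $\ex N\le\min\{n,\Delta+1\}$. Given $\nu$ and $\omega$, each remaining symbol contributes at most $C$ to the mutual information. By Fano's inequality,
\begin{align*}
(1-o(1))\ln M&\le C(\ex N-k+o(n))\\
&\le C(1-k/n)(\Delta+1)+o(n).
\end{align*}
Since $\Delta\ge(1-o(1))k$, letting $\eps\to0$ gives the bound on the rate.

By concavity, $F(a)\ge C(1-a/\thres)$, and $\int_0^1L'=\alpha$. If $\bar D>0$, then $F(\bar D)=C$, so the inequality is strict on $(0,\thres)$. This interval contains the slope $\hat a$ of $L$ on $[0,t_0]$. Hence $\Phi(\alpha,\alpha)>C(1-\alpha/\thres)$.

If $\bar D=0$, the optimality conditions for capacity give $\thres=C$. Equation \eqref{maxmin} gives $F(a)\le C-a$. So $F(a)=C-a$ and $\Phi(\alpha,\alpha)=C-\alpha$.\hfill\IEEEQEDclosed

\section{Concluding Remarks}\label{conclusion}

With feedback, the mean-delay criterion reduces to a constraint on the path of a single quantity, the receiver's evidence. Feedback lets the transmitter keep the means of preventing a miss in reserve and use them only on the exponentially rare occasions when they are needed. Without feedback the reserve must be built into every codeword, and Theorem~\ref{strict} shows that this has a cost.

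The receiver in our scheme computes only output types until it decodes, and it returns one bit per block. Detection is carried by the data symbols themselves. The conclusion of \cite{TCW13} that synchronization and data should share the same symbols thus survives feedback, at every exponent below $\ac$, as long as $\bar D>0$.

We have not shown that $D^\dagger$ is the smallest sufficient link quality. We also do not know whether a copy of the forward channel suffices for every channel without a dominant letter. In that case the best letter to repeat depends on how long the transmitter has been misled, which it does not know.

\appendices

\section{Proof of Lemma~\ref{props}}\label{appprop}

\emph{Part 1.} Let $D(P)=\sum_xP(x)D(Q_x\|Q_\star)$, so that $D(P)=I(PQ)+D((PQ)_\cY\|Q_\star)$. We show that
\begin{equation}\label{maxmin}
F(a)=\max_P\min\{I(PQ),\,D(P)-a\}.
\end{equation}
If $P$ is feasible in \eqref{F}, the minimum equals $I(PQ)$. If it is not, move $P$ along a segment towards a letter attaining $\thres$, until the output divergence equals $a$. The linear function $D(P)$ does not decrease along the way. The endpoint $P'$ is feasible, and $I(P'Q)=D(P')-a\ge D(P)-a$. This proves \eqref{maxmin}.

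The function maximized in \eqref{maxmin} is jointly concave in $(P,a)$, and is nonincreasing and $1$-Lipschitz in $a$. So $F$ has the stated properties. The last claim follows from uniqueness of the capacity-achieving output distribution.

\emph{Part 2.} Convexity follows from convexity of divergence in its first argument. The other claims are immediate from the definition.

\emph{Part 3.} The function $e(\beta,t)=(1-t)E(\beta/(1-t))$ is the perspective of a convex function, hence jointly convex. It is nonincreasing in $t$ and lies in $[0,(1-t)\thres]$. This gives the first three properties of $b=\alpha-e$. Convexity in $\beta$ gives
\begin{equation*}
e(\beta-\zeta,t)\le(1-\zeta/\beta)\,e(\beta,t)+(\zeta/\beta)\thres ,
\end{equation*}
which is the last claim.

\emph{Part 4.} The maximum of $b(t)/t$ is attained, because $b$ is continuous and $b(0)<0$. It is at least $b(1)=\alpha>0$. The line $\hat at$ supports $b$ at $t_0$, so $L$ is concave and $L\ge b$. It is nondecreasing with $L(1)=\alpha$. Finally, convexity gives $E(\beta)\le e(\beta,t)+tE(0)$. Hence $b(t)\le t\thres-(E(\beta)-\alpha)$, and so $\hat a<\thres$.\hfill\IEEEQEDclosed

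\section{Existence of the Pair $(r_1,x_1)$}\label{appthr}

Let $\thres$ and $D_\star$ be finite, so that all entries of $Q$ are positive. Since $C>0$, we have $D_\star>0$. If $D(Q_\star\|Q_x)<D_\star$, then $E_x$ vanishes near $D_\star$.

Suppose $D(Q_\star\|Q_x)=D_\star$, and define $\psi$ as in Remark~\ref{param}. The minimizers defining $E_x$ are the tilted distributions proportional to $Q_x^\lambda Q_\star^{1-\lambda}$ \cite[Section 11.7]{CT}. Thus, for $0\le\lambda\le1$,
\begin{equation}\label{hoef}
\begin{split}
r&=(\lambda-1)\psi'(\lambda)-\psi(\lambda),\\
E_x(r)&=\lambda\psi'(\lambda)-\psi(\lambda).
\end{split}
\end{equation}
At $\lambda=0$ we have $r=D_\star$ and $dr/d\lambda=-\psi''(0)<0$. So, just to the left of $D_\star$, $E_x$ agrees with a function that is analytic in a neighborhood of $D_\star$.

Two such functions either coincide or do not cross in some left neighborhood of $D_\star$. There are finitely many letters, so one of them attains $E$ on an interval $[r_1,D_\star]$ with $r_1<D_\star$. All the $E_x$ vanish beyond $D_\star$, and $E(r_1)>0$ by Lemma~\ref{props}.\hfill\IEEEQEDclosed

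\end{document}
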